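\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathcal H}
\def\e{\varepsilon}
\def\wtau{\widetilde\tau}
\def\tauSXY{\tau:S_X\to S_Y}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{An isometry between unit spheres is either onto or has uniformly porous range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-to-global principle for isometries between the unit spheres of
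arbitrary real Banach spaces, with no assumption of surjectivity. There is an
absolute constant $\kappa>0$ such that, if the range is $\kappa s$-dense in a
single cap of radius $s$, however small, then the isometry is onto. By the recent
solution of Tingley's problem, it is then linear. In particular, Cabello
S\'anchez's theorem that an isometry fixing a relatively open set is the identity
holds without strict convexity, surjectivity or equivalence of the norms.

Some hypothesis on the range is needed even for uniformly convex spaces. We
embed the Euclidean circle isometrically and nonlinearly into the sphere of such a
space of dimension five, which disproves a conjecture of Cabello S\'anchez. With
an infinite dimensional target, the embedding can be linear outside two
arbitrarily short arcs.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In 1987, Tingley~\cite{tingley} raised the following problem.

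\begin{question}\label{qt}
Does every onto isometry between the unit spheres of two real Banach spaces
extend to a linear map?
\end{question}

Its models are the theorems of Mazur and Ulam~\cite{MazurUlam} and of
Mankiewicz~\cite{Mankiewicz}, by which onto isometries between normed spaces, or
between convex bodies, are affine. Banakh~\cite{Banakh} solved it in dimension
two, and Nakamura and Tanaka~\cite{NT} treated boundaries of convex bodies in
every finite dimension. The general answer appeared in a recent preprint, which
comes with a Lean formalization.

\begin{theorem}[OpenAI, {\cite[Theorem 1.1]{OpenAI}}]\label{onto}
If $X$ and $Y$ are nonzero real Banach spaces, then every onto isometry $\tauSXY$
is the restriction of an onto linear isometry $X\to Y$.
\end{theorem}

Some years earlier, Cabello S\'anchez had found that a small piece of the sphere
can govern the whole isometry.

\begin{theorem}[Cabello S\'anchez, {\cite[Theorem 3.11]{CS}}]\label{thCS}
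Let $X$ be strictly convex and let $\tau$ be an isometry from $S_X$ onto the unit
sphere of an equivalent norm on $X$. If $\tau$ fixes each point of a nonempty
relatively open set, then the two norms coincide and $\tau$ is the identity.
\end{theorem}

He deduced that, for onto isometries between spheres of finite dimensional
strictly convex spaces, linearity on an open set implies linearity. He also
obtained this for all normed planes, and a three-dimensional version under a
geometric restriction is proposed in~\cite{Ma}.

All these statements are now contained in Theorem~\ref{onto}. None of them has
purely local hypotheses, though, because surjectivity is assumed from the start,
and the proof in~\cite{OpenAI} uses $\tau^{-1}$ all over $S_Y$. For isometries
defined on a whole space or on a ball, surjectivity can be weakened in several
ways, see~\cite{Figiel,SV,WLT}. By Baker's theorem~\cite{Baker}, it can be dropped
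when the target is strictly convex. This suggests two questions about an isometry
$\tauSXY$ that is not assumed to be onto.

\begin{question}\label{qlocal}
Is $\tau$ linear as soon as its range covers, or nearly covers, some small open
piece of $S_Y$?
\end{question}

\begin{question}\label{qbaker}
Is $\tau$ always linear when $Y$ is strictly convex?
\end{question}

Our main result answers the first question for all Banach spaces.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. If $X$ and
$Y$ are nonzero real Banach spaces and $\tauSXY$ preserves distances, then exactly
one of these statements holds:
\begin{enumerate}
\item[(i)] $\tau$ is onto, and so it is the restriction of an onto linear
isometry.
\item[(ii)] For every $y\in S_Y$ and every $0<s\leq 2$ there is $y'\in S_Y$ such
that
$$\|y'-y\|\leq s\quad\text{and}\quad\dist(y',\tau(S_X))>\kappa s.$$
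\end{enumerate}
In particular, (i) holds whenever $\tau(S_X)$ is somewhere dense in $S_Y$.
\end{theorem}

What we prove is that the failure of (ii) forces $\tau$ to be onto. This part is
independent of Theorem~\ref{onto}, which is invoked only to pass from onto to
linear. As a consequence, Theorem~\ref{thCS} holds for any two norms on a vector
space and any isometry of one sphere into the other (Corollary~\ref{fixed}).

A positive answer to Question~\ref{qbaker} is part of the conjecture that closes
\cite[Subsection 4.2]{CS}. We show that the answer is negative, even if $\tau$ is
known to be linear on most of the sphere (Examples~\ref{five} and~\ref{arcs}).

Let us describe the method. In finite dimensions, an isometry between spheres
whose range has interior is onto by invariance of domain. That theorem fails in
infinite dimensions, and we have no linear approximation of $\tau$ to replace it.
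Instead, we compare the homogeneous extension of $\tau$ with translated and
rescaled copies of itself. Near a point that the range ``sees'' from enough
directions, short parallel chords cannot be sent to nearly opposite chords. Hence
the segment joining two such copies consists of bi-Lipschitz embeddings, once at
most four scalar coordinates are added. An isotopy then carries a hole in the range
of one copy to a hole in the range of the other. This rules out holes near a place
where the range is nearly dense. To reach the whole sphere, we build a growing
family of sets that see all of their points, boundary points included.

\subsection{Notations}

All spaces are real and nonzero, and an \emph{isometry} is any map that preserves
distances. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of
$X$, and $B(x,r)=x+rB_X$. The \emph{cap} with centre $y\in S_Y$ and radius $r$ is
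$C(y,r)=B(y,r)\cap S_Y$.

The homogeneous extension of an isometry $\tauSXY$ is given by
$\wtau(tx)=t\tau(x)$ for $t\geq0$ and $x\in S_X$. It preserves norms, and it
preserves the distance between any two points of equal norm. Moving $x'$ along its
ray until its norm is $\|x\|$, we get
\begin{equation}\label{radial}
\big|\,\|\wtau(x)-\wtau(x')\|-\|x-x'\|\,\big|\leq 2\big|\,\|x\|-\|x'\|\,\big|.
\end{equation}
Therefore $\wtau$ is \emph{$3$-bi-Lipschitz}, that is,
\begin{equation}\label{bilip}
\tfrac13\|x-x'\|\leq\|\wtau(x)-\wtau(x')\|\leq3\|x-x'\|.
\end{equation}

Two numbers are fixed throughout:
$$\gamma=10^{-15},\qquad\delta=\gamma^2/1000.$$

\begin{definition}\label{sees}
A set $E\subset Y$ sees a point $y\in Y$ at scale $r>0$ if there is a closed
subspace $N\subset Y$ of codimension at most two such that, for every unit vector
$d\in N$, some $q\in E$ satisfies
$$\|y-q\|\leq r\quad\text{and}\quad\dist(y-q,\R d)\leq\|y-q\|-\gamma r.$$
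\end{definition}

In other words, a displacement of $y$ in any direction of $N$ is detected by the
distance to some nearby point of $E$.

\subsection{Plan of the paper}

Section 2 contains the tools that do not involve isometries: a geometric lemma
about unit spheres and a topological principle for bi-Lipschitz maps. In Section 3
we apply them to prove Theorem~\ref{main} and its corollaries. Section 4 gives the
negative answer to Question~\ref{qbaker}.

\section{The general results}

We begin with the sets along which surjectivity will spread. They are slight
modifications of caps. The centre is replaced by a short segment below the sphere,
and a small linear term is added to the distance.

\begin{lemma}\label{shape}
Let $Y$ be a normed space, $n\in S_Y$ and $0<r\leq10^{-5}$. There is a continuous
function $\rho:S_Y\to\R$ whose sublevel sets $W_R=\{q\in S_Y:\rho(q)\leq R\}$ have
the following properties, for all $R\in[r,2r]$ and $y\in W_R$.
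\begin{enumerate}
\item[(a)] $n\in W_r\subset C(n,1.01r)$ and
$C(n,1.9r)\subset W_{2r}\subset C(n,2.01r)$.
\item[(b)] For each $0<\lambda\leq10^{-8}$ there is $q\in S_Y$ with
$\|q-y\|\leq3\lambda R$ and $\rho(q)\leq(1-\lambda/2000)R$.
\item[(c)] If $E\subset Y$ and $\dist(q,E)\leq\gamma r$ for all $q\in W_R$, then
$E$ sees $y$ at scale $5r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell\in S_{Y^*}$ with $\ell(n)=1$. Put $\e=10^{-3}$, $h_0=10^{-6}r$,
$h_1=10^{-2}r$ and
$$\rho(q)=\min_{h_0\leq h\leq h_1}\|q-(1-h)n\|+\e(1-\ell(q)).$$
Since $0\leq1-\ell(q)\leq\|q-n\|$, we have
$\|q-n\|-h_1\leq\rho(q)\leq(1+\e)\|q-n\|+h_0$, and (a) follows.

Fix $R\in[r,2r]$, $y\in W_R$ and $0<\lambda\leq10^{-8}$. Let $h$ attain the minimum
in $\rho(y)$ and put
$$p=(1-h)n,\qquad w=y-p.$$
Then $\|w\|\leq R$ and $h\leq R/100$. Take $\ell'\in S_{Y^*}$ with $\ell'(y)=1$ and
let $N=\ker\ell\cap\ker\ell'$.

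\begin{claim}
Let $u\in N$ and $b\leq R-h$ be such that $q=y-\lambda(w+u+bn)$ belongs to $S_Y$.
Suppose that, for some $a\in[0,10h]$ and $\Gamma\geq0$,
\begin{equation}\label{flat}
\|(1-\lambda)w-\lambda(u+an)\|\leq(1-\lambda)\|w\|+\lambda a+\Gamma.
\end{equation}
Then $|b|\leq1.0001R$ and $\rho(q)\leq(1-\lambda\e/2)R+\Gamma$.
\end{claim}

\emph{Proof of the claim.} From $\ell'(q)\leq1$ we get
$b\,\ell'(n)\geq-\ell'(w)\geq-R$. As
$\ell'(n)\geq1-\|y-n\|\geq1-4\cdot10^{-5}$, the bound on $|b|$ follows.

For $b'\in\R$, put $h'=h+\lambda(b-b')$. Then
$q-(1-h')n=(1-\lambda)w-\lambda(u+b'n)$. Since
$a+|b'-a|\leq\max\{b',20h-b'\}$, inequality~\eqref{flat} gives
$$\|q-(1-h')n\|\leq(1-\lambda)\|w\|+\lambda\max\{b',20h-b'\}+\Gamma.$$
Also, $1-\ell(q)=(1-\lambda)(1-\ell(y))+\lambda(h+b)$. So, provided that
$h'\in[h_0,h_1]$,
$$\rho(q)\leq(1-\lambda)R+\lambda D+\Gamma,\qquad
D=\e(h+b)+\max\{b',20h-b'\}.$$
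It remains to choose an admissible $b'$ for which $D\leq(1-\e/2)R$.
\begin{itemize}
\item If $h+\lambda b\in[h_0,h_1]$, take $b'=0$. Then $D\leq\e R+20h\leq R/2$.
\item If $h+\lambda b>h_1$, then $b>0$ and $h>h_1-\lambda R\geq2\e R$. Take $b'=b$.
Then $D\leq\e R+R-h\leq(1-\e)R$.
\item If $h+\lambda b<h_0$, then $b<0$ and $h<h_0+2\lambda R\leq2\cdot10^{-6}R$.
Take $b'=b$. Then $D=(20+\e)h+(1-\e)|b|\leq(1-\e/2)R$.
\end{itemize}
This proves the claim.

\medskip
Now consider the point
$$m=y-\lambda\big(w+(R-h)n\big)=(1-\lambda)y+\lambda(1-R)n.$$
The second expression shows that
\begin{equation}\label{depth}
\|m\|\leq1-\lambda R,\qquad\|2m-y\|\leq1-2\lambda R.
\end{equation}
As $\|m\|<1$, there is $b<R-h$ with $q=y-\lambda(w+bn)\in S_Y$. The claim, with
$u=0$ and $a=\Gamma=0$, gives (b).

For (c), let $\lambda=10^{-8}$ and $\Gamma=\lambda h_0=10\gamma r$. We show that no
unit vector $d\in N$ can satisfy
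\begin{equation}\label{blind}
\|y-q\|<\dist(y-q,\R d)+\Gamma\qquad\text{for all }q\in W_R.
\end{equation}
This is enough. Indeed, a point $q\in W_R$ violating~\eqref{blind} has
$\|y-q\|\leq4.02r$ by (a), and any point of $E$ within $2\gamma r$ of $q$ fulfils
Definition~\ref{sees} at scale $5r$.

Suppose then that~\eqref{blind} holds. Let $\sigma_+,\sigma_->0$ be such that
$m+\lambda\sigma_+d$ and $m-\lambda\sigma_-d$ lie in $S_Y$. Changing the sign of
$d$ if necessary, we may assume $\sigma_-\geq\sigma_+$.

We first check~\eqref{flat} for $u=\sigma d$ with $0\leq\sigma\leq5R$. Let $t$ be
the largest number in $[0,R/2]$ with $\|p+td\|\leq1$, so that $t\geq h$. Let
$\alpha\geq0$ be the least number with $q_0=p+td+\alpha n\in S_Y$. We have
$\alpha\leq h$ because $\ell(p+td+hn)=1$, and $\alpha=0$ unless $t=R/2$. Hence
$\alpha/t\leq2h/R$. Moreover $\rho(q_0)\leq R/2+h+\e h\leq R$,
so~\eqref{blind} applies to $q_0$ and yields
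$$\|w-td-\alpha n\|\leq\|w-\alpha n\|+\Gamma\leq\|w\|+\alpha+\Gamma.$$
Put $a=\sigma\alpha/t\leq10h$ and $\mu=\lambda\sigma/t\leq5\lambda R/h_0\leq1/10$.
Then~\eqref{flat} follows from the identity
$$(1-\lambda)w-\lambda(\sigma d+an)=\mu(w-td-\alpha n)+(1-\lambda-\mu)w.$$

Since $\Gamma\leq\lambda\e R/2$, the claim shows that $W_R$ contains every point
$q=y-\lambda(w+\sigma d+bn)$ of $S_Y$ with $0\leq\sigma\leq5R$ and $b\leq R-h$.
By~\eqref{blind}, such a point satisfies
\begin{equation}\label{short}
\|y-q\|<\lambda\|w+bn\|+\lambda h_0.
\end{equation}

If $\sigma_-\leq5R$, take $\sigma=\sigma_-$ and $b=R-h$, so that
$q=m-\lambda\sigma_-d$. The right side of~\eqref{short} is at most $2\lambda R$.
But $\|m+\lambda\sigma_-d\|\geq1$ because $\sigma_-\geq\sigma_+$,
so~\eqref{depth} gives
$$\|y-q\|=\|(m+\lambda\sigma_-d)-(2m-y)\|\geq2\lambda R,$$
a contradiction.

If $\sigma_->5R$, take $\sigma=5R$. Then $\|m-\lambda\sigma d\|<1$, so some
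$b<R-h$ gives $q\in S_Y$. By the claim, $\|w+bn\|\leq2.1R$. Hence
$\|y-q\|\geq2.9\lambda R$, which again contradicts~\eqref{short}.
\end{proof}

The next lemma is a quantitative isotopy extension. Its proof is the classical one
of extending a velocity field and integrating it. The field is extended by
Dugundji's method~\cite{Dugundji}.

\begin{lemma}\label{isotopy}
Let $X,Z$ be Banach spaces, $G_0,G_1:B_X\to Z$ and $G_s=(1-s)G_0+sG_1$. Suppose
that $G_1-G_0$ is $6$-Lipschitz and that
$\|G_s(x)-G_s(x')\|\geq\delta\|x-x'\|$ for all $s\in[0,1]$ and $x,x'\in B_X$. Then
there is a homeomorphism $\Theta$ of $Z\setminus\overline{G_0(B_X)}$ onto
$Z\setminus\overline{G_1(B_X)}$ such that
$$e^{-18/\delta}\|v-G_0(x)\|\leq\|\Theta(v)-G_1(x)\|\leq e^{18/\delta}\|v-G_0(x)\|$$
for all $v$ in its domain and all $x\in B_X$.
\end{lemma}

\begin{proof}
The map $D=G_1-G_0$ is bounded, so $\Delta(s,v)=\dist(v,G_s(B_X))$ is continuous on
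$[0,1]\times Z$. The open set $\Omega=\{\Delta>0\}$ is the union of the open sets
$$O_x=\{(s,v):\|v-G_s(x)\|<2\Delta(s,v)\},\qquad x\in B_X.$$
Take a locally finite, locally Lipschitz partition of unity $(\varphi_j)$ on
$\Omega$, with $\varphi_j$ vanishing outside $O_{x_j}$. The field
$F=\sum_j\varphi_jD(x_j)$ is bounded and locally Lipschitz. If
$\varphi_j(s,v)\neq0$ and $x\in B_X$, then
$$\delta\|x-x_j\|\leq\|G_s(x)-G_s(x_j)\|\leq3\|v-G_s(x)\|.$$
Therefore $\|F(s,v)-D(x)\|\leq(18/\delta)\|v-G_s(x)\|$.

Let $v(s)$ be a maximal solution of $v'=F(s,v)$ in $\Omega$. For each $x$, the
function $u(s)=v(s)-G_s(x)$ satisfies $\|u'\|\leq(18/\delta)\|u\|$. By Gronwall's
inequality, the ratio of any two values of $\|u\|$ is at most $e^{18/\delta}$. So
$\Delta(s,v(s))$ stays away from $0$. As $F$ is bounded, $(s,v(s))$ has a limit at
each end of its interval, and this limit lies in $\Omega$. Hence every maximal
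solution is defined on $[0,1]$, and $\Theta:v(0)\mapsto v(1)$ is the required
homeomorphism.
\end{proof}

From now on, we put
$$K=e^{54/\delta},\qquad\beta=\frac1{12K^2}.$$

\begin{prop}\label{holes}
Let $X,Y$ be Banach spaces and $V$ a normed space with $2\leq\dim V<\infty$. Let
$H_0,H_1:B_X\to Y$ be $3$-bi-Lipschitz and $g:B_X\to V$ be $5$-Lipschitz, all three
vanishing at $0$. Put $H_s=(1-s)H_0+sH_1$ and suppose that
\begin{equation}\label{lower}
\|H_s(x)-H_s(x')\|+\|g(x)-g(x')\|\geq\delta\|x-x'\|
\end{equation}
for all $s\in[0,1]$ and $x,x'\in B_X$. Suppose also that
\begin{equation}\label{dense}
\dist(u,H_0(B_X))\leq\beta^2\qquad\text{for all }u\in\tfrac14B_Y.
\end{equation}
Then $\dist(b,H_1(B_X))<\beta/2$ for every $b\in Y$ with $\|b\|=\beta$.
\end{prop}

\begin{proof}
Let $Z=Y\oplus_1V$ and $A_i=H_i(B_X)\times\{0\}$. Observe that
\begin{equation}\label{sumdist}
\dist((u,\xi),A_i)=\dist(u,H_i(B_X))+\|\xi\|.
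\end{equation}
Lemma~\ref{isotopy} applies to each consecutive pair in the list $(H_0,0)$,
$(H_0,g)$, $(H_1,g)$, $(H_1,0)$. Composing, we obtain a homeomorphism
$\Theta:Z\setminus\overline{A_0}\to Z\setminus\overline{A_1}$ with
$$K^{-1}\leq\frac{\dist(\Theta(v),A_1)}{\dist(v,A_0)}\leq K,\qquad
K^{-1}\leq\frac{\|\Theta(v)\|}{\|v\|}\leq K.$$
The second estimate is the case $x=0$ of the lemma.

Suppose that $\|b\|=\beta$ and $\dist(b,H_1(B_X))\geq\beta/2$. Define
$\iota:S_V\to Z$ by $\iota(\xi)=(0,\beta\xi)$ and write
$\Theta\circ\iota=(\omega_1,\omega_2)$. The values of this map have norm at most
$K\beta$ and lie at distance at least $\beta/K$ from $A_1$. We deform it to a
constant inside
$$M=\{v\in Z:\|v\|\leq3K\beta,\ \dist(v,A_1)\geq\beta/(2K)\}.$$
\begin{enumerate}
\item Move $\omega_2$ linearly, by less than $\beta/(2K)$, to a map that does not
vanish. To find one, approximate $\omega_2$ by a Lipschitz map. Its image is a null
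set in $V$, so a small translate of it omits $0$.
\item Stretch the second coordinate radially until its norm is $2K\beta$.
\item Move the first coordinate linearly to $b$.
\item Shrink the second coordinate to $0$.
\end{enumerate}
By~\eqref{sumdist}, each step stays in $M$. So $\iota$ is homotopic to a constant
in $\Theta^{-1}(M)$.

The points of $\Theta^{-1}(M)$ have norm at most $3K^2\beta=1/4$, and their
distance to $A_0$ is at least $\beta/(2K^2)=6\beta^2$. By~\eqref{dense}, none of
them lies in $Y\times\{0\}$. Projecting onto $V$, we find that $\xi\mapsto\beta\xi$
is homotopic to a constant in $V\setminus\{0\}$. This is impossible, since $S_V$ is
not contractible.
\end{proof}

\section{The main results}

Until the end of the proof of Theorem~\ref{main}, $X$ and $Y$ are Banach spaces,
$\tauSXY$ is an isometry and $A=\tau(S_X)$. By~\eqref{bilip}, the cone $\wtau(X)$
is closed in $Y$. Its intersection with $S_Y$ is $A$.

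The first step is to read the distance to a point of $B_X$ as a convex function on
$Y$. Prolonging a chord through an interior point, as we do here, is also a basic
device in~\cite[Section 4]{OpenAI}. So is the idea of working up to finitely many
scalar parameters, which is carried out there with measures of noncompactness.

\begin{lemma}\label{convex}
For $p\in B_X$, the function
$$\Phi_p(v)=\sup_{x\in S_X}\big(\|v-\tau(x)\|-\|p-x\|\big),\qquad v\in Y,$$
is convex and $1$-Lipschitz. For all $v\in Y$, $x\in S_X$ and $z\in X$,
\begin{align}
\big|\Phi_p(v)-\|v-\tau(x)\|\big|&\leq\|p-x\|,\label{phiY}\\
\big|\Phi_p(\wtau(z))-\|z-p\|\big|&\leq2\big|\,\|z\|-1\big|.\label{phiX}
\end{align}
\end{lemma}

\begin{proof}
The first assertion is clear. For $x'\in S_X$ we have
$$\|v-\tau(x')\|-\|p-x'\|\leq\|v-\tau(x)\|+\|x-x'\|-\|p-x'\|
\leq\|v-\tau(x)\|+\|p-x\|.$$
Together with the choice $x'=x$ in the supremum, this gives~\eqref{phiY}.

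Let $z\in S_X$. By~\eqref{phiY}, $\Phi_p(\tau(z))\leq\|z-p\|$. There is $x\in S_X$
with $p\in[z,x]$, and for this point
$\|\tau(z)-\tau(x)\|-\|p-x\|=\|z-p\|$. So~\eqref{phiX} holds on $S_X$. The general
case follows by moving $z$ along its ray to $S_X$, which displaces both $z$ and
$\wtau(z)$ by $|\,\|z\|-1|$.
\end{proof}

Next we compare the images of two short parallel chords. Their lengths need not be
related.

\begin{lemma}\label{chords}
Suppose that $A$ sees $y_0=\tau(z_0)$ at scale $r\leq1$, with subspace $N$. Let
$e\in S_X$. For $i=0,1$, let $t_i>0$ and $x_i,\,x_i+t_ie\in B(z_0,\delta r)$, and
put
$$d_i=\frac{\wtau(x_i+t_ie)-\wtau(x_i)}{t_i}.$$
If $\big|\,\|x_i+t_ie\|-\|x_i\|\,\big|\leq\delta t_i$ for $i=0,1$ and
$\dist(d_0,N)\leq\delta$, then
$$\|(1-s)d_0+sd_1\|\geq\delta\qquad\text{for all }s\in[0,1].$$
\end{lemma}

\begin{proof}
By~\eqref{radial}, $|\,\|d_0\|-1|\leq2\delta$. So there is a unit vector $d\in N$
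with $\|d-d_0\|\leq6\delta$. Definition~\ref{sees} provides $q=\tau(z)\in A$ and
$t\in\R$ with
$$\|y_0-q\|\leq r,\qquad\|y_0-q-td\|\leq\|y_0-q\|-\gamma r.$$
Necessarily $0<|t|\leq2r$. Reversing both chords changes the signs of $e$, $d_0$,
$d_1$ and $d$, so we may assume $t>0$.

Now divide $x_i$ and $t_i$ by $\|x_i\|$, which does not change $d_i$. After this,
$$\|x_i\|=1,\quad\big|\,\|x_i+t_ie\|-1\big|\leq\delta t_i,\quad
\|x_i-z_0\|\leq2\delta r,\quad t_i\leq3\delta r.$$
By~\eqref{bilip}, the images of the four endpoints lie in $B(y_0,15\delta r)$.

Let $\theta=\gamma/10$ and
$$p_0=(1-\theta r)z,\qquad p_1=p_0-\theta re.$$
Both points belong to $B_X\cap B(z,2\theta r)$. Let $\Phi$ be either $\Phi_{p_0}$
or $\Phi_{p_1}$, and let $v\in B(y_0,15\delta r)$. By~\eqref{phiY},
\begin{align*}
\Phi(v)-\Phi(v-td_0)&\geq\|v-q\|-\|v-q-td_0\|-4\theta r\\
&\geq(\gamma-42\delta-4\theta)r\geq\gamma r/2.
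\end{align*}
Since $0<t\leq2r$, every subgradient $\eta$ of $\Phi$ at $v$ satisfies
\begin{equation}\label{subgrad}
\eta(d_0)\geq\gamma/4.
\end{equation}

Put $\psi(x)=\|x-p_0\|$. From~\eqref{subgrad}, applied to $\Phi_{p_0}$ at
$\wtau(x_0)$, and from~\eqref{phiX}, we obtain
$$\psi(x_0+t_0e)-\psi(x_0)\geq(\gamma/4-2\delta)t_0.$$
As $\psi$ is convex and $t_0\leq\theta r$, the same inequality holds with
$\theta r$ in place of $t_0$. As $\psi$ is $1$-Lipschitz and
$\|x_1-x_0\|\leq4\delta r$, it follows that
$$\psi(x_1+\theta re)-\psi(x_1)\geq c\,\theta r,\qquad
c=\gamma/4-2\delta-8\delta/\theta.$$
By convexity again, the slope of $\psi$ farther along this line is at least $c$.
Hence
$$\|x_1+t_1e-p_1\|-\|x_1-p_1\|
=\psi\big(x_1+(\theta r+t_1)e\big)-\psi(x_1+\theta re)\geq c\,t_1.$$
Now~\eqref{phiX} gives
$$\Phi_{p_1}(\wtau(x_1+t_1e))-\Phi_{p_1}(\wtau(x_1))\geq(c-2\delta)t_1
\geq\gamma t_1/8.$$
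Let $\eta\in B_{Y^*}$ be a subgradient of $\Phi_{p_1}$ at $\wtau(x_1+t_1e)$. The
last inequality shows that $\eta(d_1)\geq\gamma/8$, and $\eta(d_0)\geq\gamma/4$
by~\eqref{subgrad}. So every convex combination of $d_0$ and $d_1$ has norm at
least $\gamma/8\geq\delta$.
\end{proof}

We can now prove a local form of the theorem. Let
$$\kappa_0=\min\{\beta^2/4,\ \beta\delta/11\}.$$

\begin{prop}\label{local}
Suppose that $A$ sees a point $y_0\in A$ at scale $r\leq1$. Suppose also that, for
some $0<r_0\leq\kappa_0r$, every point of $C(y_0,r_0)$ lies at distance at most
$\kappa_0r_0$ from $A$. Then $C(y_0,\kappa_0r)\subset A$.
\end{prop}

\begin{proof}
Write $y_0=\tau(z_0)$ and suppose that $v\in C(y_0,\kappa_0r)\setminus A$. Then
$\Delta=\dist(v,\wtau(X))$ satisfies $0<\Delta\leq\kappa_0r$. Choose $z_1\in X$
with $\|v-\wtau(z_1)\|\leq2\Delta$, and put
$$r_1=\frac{\|v-\wtau(z_1)\|}{\beta},\qquad b=\frac{v-\wtau(z_1)}{r_1}.$$
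We have $r_1\leq2\kappa_0r/\beta$, and $\|z_1-z_0\|\leq9\kappa_0r$
by~\eqref{bilip}. So both $B(z_0,r_0)$ and $B(z_1,r_1)$ are contained in
$B(z_0,\delta r)$.

Let $N$ be as in Definition~\ref{sees}, let $Q:Y\to Y/N$ be the quotient map, and
let $V=\R\oplus_1\R\oplus_1(Y/N)$. For $x\in B_X$ and $i=0,1$, define
$$H_i(x)=\frac{\wtau(z_i+r_ix)-\wtau(z_i)}{r_i},\qquad
g_i(x)=\frac{\|z_i+r_ix\|-\|z_i\|}{r_i},$$
and let $g=(g_0,g_1,Q\circ H_0):B_X\to V$. The maps $H_i$ are $3$-bi-Lipschitz, $g$
is $5$-Lipschitz, and they all vanish at $0$. We check the two remaining hypotheses
of Proposition~\ref{holes}.

Let $x\neq x'$ in $B_X$. Inequality~\eqref{lower} is trivial if
$\|g(x)-g(x')\|\geq\delta\|x-x'\|$. Otherwise Lemma~\ref{chords} applies with
$$e=\frac{x'-x}{\|x'-x\|},\qquad x_i=z_i+r_ix,\qquad t_i=r_i\|x'-x\|.$$
Here $d_i=(H_i(x')-H_i(x))/\|x'-x\|$, so~\eqref{lower} holds as well.

Let $u\in\frac14B_Y$ and $w=y_0+r_0u$. Then $w/\|w\|\in C(y_0,r_0)$, so some
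$a\in A$ is within $2\kappa_0r_0$ of it. Write $\|w\|a=\wtau(z)$. Then
$\|\wtau(z)-w\|\leq4\kappa_0r_0\leq\beta^2r_0$, and~\eqref{bilip} gives
$\|z-z_0\|\leq3(\frac14+\beta^2)r_0\leq r_0$. Thus $x=(z-z_0)/r_0$ lies in $B_X$
and $\|H_0(x)-u\|\leq\beta^2$. This is~\eqref{dense}.

However, $\|b\|=\beta$ and $\dist(b,H_1(B_X))\geq\Delta/r_1\geq\beta/2$. This
contradicts Proposition~\ref{holes}.
\end{proof}

The radius $\kappa_0r$ in the conclusion does not depend on $r_0$. This is what
lets us move the boundary of the covered region by a definite amount at each step.

\begin{theorem}\label{interior}
If $A$ has nonempty interior in $S_Y$, then $A=S_Y$.
\end{theorem}

\begin{proof}
If $\dim Y=1$, then $S_Y$ has two points and $\tau$ is onto because it is
injective. So we may assume that $S_Y$ is connected. We show that, for $n\in S_Y$
and $0<r\leq10^{-5}$,
\begin{equation}\label{grow}
C(n,1.01r)\subset A\quad\Longrightarrow\quad C(n,1.9r)\subset A.
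\end{equation}

Take $\rho$ and $W_R$ from Lemma~\ref{shape}, and let $\lambda=\kappa_0/2$. Suppose
that $W_R\subset A$, and that
$$r\leq R<R'\leq2r,\qquad(1-\lambda/2000)R'<R.$$
Given $y'\in W_{R'}$, part (b) of the lemma provides $y\in S_Y$ with $\rho(y)<R$
and $\|y-y'\|\leq3\kappa_0r$. As $\rho$ is continuous, $W_R$ contains a cap centred
at $y$, and so does $A$. By part (c), $A$ sees $y$ at scale $5r$.
Proposition~\ref{local} now gives $y'\in C(y,5\kappa_0r)\subset A$. Thus
$W_{R'}\subset A$. After finitely many such steps, $W_r\subset A$ implies
$W_{2r}\subset A$, and~\eqref{grow} follows from part (a).

Iterating~\eqref{grow}, we see that $C(n,10^{-5})\subset A$ for every interior
point $n$ of $A$. Hence the interior of $A$ is closed. Being also open and
nonempty, it is all of $S_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=10^{-6}\kappa_0^2$. Statements (i) and (ii) exclude each other. Suppose
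that (ii) fails, so that every point of some cap $C(y,s)$, with $0<s\leq2$, lies at
distance at most $\kappa s$ from $A$. Choose $n\in A$ with $\|n-y\|\leq2\kappa s$
and put $r=10^{-6}s$. Then $C(n,1.01r)\subset C(y,s)$ and
$\kappa s=\kappa_0^2r\leq\gamma r$.

By Lemma~\ref{shape} (a) and (c), with $R=r$, the set $A$ sees $n$ at scale $5r$.
Proposition~\ref{local} applies at this scale with $r_0=\kappa_0r$, and it shows
that $n$ is an interior point of $A$. By Theorem~\ref{interior}, $\tau$ is onto.
Finally, Theorem~\ref{onto} supplies the linear extension.
\end{proof}

In the following two consequences, the spaces need not be complete.

\begin{coro}\label{linearopen}
Let $X,Y$ be normed spaces and $\tauSXY$ an isometry. Suppose that $\tau$ agrees on
a nonempty relatively open set with a linear map $T:X\to Y$ whose range is dense.
Then $T$ is an isometry and $\tau=T$ on $S_X$.
\end{coro}

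\begin{proof}
We have $\wtau=T$ on a nonempty open cone $O\subset X$. By~\eqref{bilip}, $T$ is an
isomorphism onto $T(X)$, so $T(O)$ is open in $T(X)$. As $T(X)$ is dense, the
closure of $T(O)$ in the completion $\widehat Y$ contains a ball.

Extend $\tau$ by continuity to an isometry from $S_{\widehat X}$ to
$S_{\widehat Y}$. The closed cone over its range contains $T(O)$, so the range has
interior in $S_{\widehat Y}$. By Theorem~\ref{main}, $\wtau$ is a linear isometry.
It agrees with $T$ on $O$, and hence on $X$.
\end{proof}

\begin{coro}\label{fixed}
Let $S$ and $S'$ be the unit spheres of two arbitrary norms on a real vector space,
and let $\tau:S\to S'$ be an isometry, not assumed to be onto. If $\tau$ fixes each
point of a nonempty relatively open subset of $S$, then the norms coincide and
$\tau$ is the identity.
\end{coro}

\begin{proof}
Apply Corollary~\ref{linearopen} with $T$ equal to the identity.
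\end{proof}

\section{Final examples and remarks}

\subsection{Nonlinear embeddings into uniformly convex spheres}

Here the domain is the unit circle of the Euclidean plane $\CC$. We choose the
curve first and then fit a norm to its chords. This is in the spirit of Burago and
Ivanov~\cite{BI}, who embed Finsler manifolds by fitting a norm to their tangent
vectors. Hilbert norms are denoted by $|\cdot|$.

\begin{lemma}\label{fit}
Let $\HH$ be a real Hilbert space and $g:\R\to\HH$ a Lipschitz map with
$g(t+\pi)=-g(t)$. Let $B\subset\HH$ be a closed ball containing the vectors
$$m(s,h)=\frac{g(s+h)-g(s-h)}{2\sin h},\qquad s\in\R,\quad 0<h\leq\pi/2.$$
Let $\Psi:\R\times\HH\to\R$ be a $C^2$ function with $\Psi(s,m(s,h))=0$ for all
$s,h$. Suppose that, on $\R\times B$, its first and second derivatives are bounded
and its Hessian in the second variable is at least $cI$, for some $c>0$. Then
$\CC\oplus\HH$ has an equivalent uniformly convex norm for which
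$$\tau(e^{it})=(e^{it},g(t))$$
is an isometry from the Euclidean circle into the unit sphere.
\end{lemma}

\begin{proof}
Put $v(s)=ie^{is}$, and let $\Sigma$ be the set of all points $(v(s),m(s,h))$. It
is bounded and symmetric, and it contains the range of $\tau$ (take $h=\pi/2$). Two
distinct points of the circle can be written as $e^{i(s\pm h)}$. Their distance is
$2\sin h$, and
$$\tau(e^{i(s+h)})-\tau(e^{i(s-h)})=2\sin h\cdot(v(s),m(s,h)).$$
So it suffices to find an equivalent uniformly convex norm that equals $1$ on
$\Sigma$.

Fix $M=(v(s),w)\in\Sigma$, and let $(a,\zeta)$ be the gradient of $\Psi$ at
$(s,w)$. Any $M'\in\Sigma$ has the form $(v(s+\sigma),w')$ with $|\sigma|\leq\pi$
and $\Psi(s+\sigma,w')=0$. Taylor's formula gives
$$0\geq a\sigma+\langle\zeta,w'-w\rangle+\tfrac c4|w'-w|^2-C\sigma^2,$$
with $C$ independent of $M$ and $M'$. For $u=v(s+\sigma)-v(s)$ we have
$$\sin\sigma=\langle iv(s),u\rangle,\qquad
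|\sigma-\sin\sigma|\leq\sigma^2\leq\tfrac{\pi^2}4|u|^2,\qquad
|u|^2=-2\langle v(s),u\rangle.$$
Hence, for another constant $C'$,
$$0\geq\langle(ai+2C')v(s),u\rangle+\langle\zeta,w'-w\rangle
+\tfrac c4\big(|u|^2+|w'-w|^2\big).$$
In other words, there is a bounded family of vectors $\xi_M$ such that
\begin{equation}\label{support}
|M'-M|^2+\langle\xi_M,M'-M\rangle\leq0\qquad\text{for all }M,M'\in\Sigma.
\end{equation}

Define
$$P(z)=\sup\big\{|\epsilon z-M|^2+\langle\xi_M,\epsilon z-M\rangle:
M\in\Sigma,\ \epsilon=\pm1\big\}.$$
This function is even, and it vanishes on $\Sigma$ by~\eqref{support}. Moreover,
$P-|\cdot|^2$ is convex and Lipschitz, as a supremum of affine functions with
bounded coefficients. Therefore
\begin{equation}\label{strong}
P\Big(\frac{z+z'}2\Big)\leq\frac{P(z)+P(z')}2-\frac{|z-z'|^2}4.
\end{equation}
Taking $z=-z'\in\Sigma$, we get $P(0)\leq-1$. So $\{P\leq0\}$ is the unit ball of
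an equivalent norm, whose unit sphere is $\{P=0\}\supset\Sigma$. This norm is
uniformly convex by~\eqref{strong}, because $P$ is Lipschitz on bounded sets.
\end{proof}

\begin{example}\label{five}
There is an isometry from the Euclidean circle into the unit sphere of a
five-dimensional strictly convex space that has no linear extension.
\end{example}

\begin{proof}
Let $\HH$ be the orthogonal complement of $(1,i)$ in $\CC^2=\R^4$, let $\Pi$ be the
orthogonal projection onto $\HH$, and put $g(t)=\Pi(e^{3it},e^{5it})$. If
$u=\sin3h/\sin h$, then $\sin5h/\sin h=u^2-u-1$. Hence
$$m(s,h)=u\,a(s)+(u^2-u-1)\,b(s),$$
where $a(s)=\Pi(ie^{3is},0)$ and $b(s)=\Pi(0,ie^{5is})$.

These two vectors are linearly independent. Otherwise $ie^{3is}$ and $e^{5is}$
would both be real. Then $e^{6is}=-1$ and $e^{10is}=1$, which gives two different
values for $e^{30is}$. So each $w$ in the three-dimensional space $\HH$ can be
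written uniquely as $w=w_1a(s)+w_2b(s)+w_3\,a(s)\times b(s)$. Define
$$\Psi(s,w)=\exp(w_1^2-w_1-1-w_2)-1+w_3^2.$$
This function is smooth, periodic in $s$, and zero at every $(s,m(s,h))$. Its
Hessian in $w$ is positive definite everywhere. By compactness, Lemma~\ref{fit}
applies. The resulting isometry has no linear extension, since $g$ is a nonzero
trigonometric polynomial with no frequencies other than $3$ and $5$.
\end{proof}

This disproves the conjecture in~\cite[Subsection 4.2]{CS}. The next example shows
that density of the range of $T$ cannot be omitted from
Corollary~\ref{linearopen}, even when both spaces are uniformly convex.

\begin{example}\label{arcs}
For every $0<\e<\pi/2$, the space $\CC\oplus\ell_2$ has an equivalent uniformly
convex norm with the following property. There is an isometry $\tau$ from the
Euclidean circle into its unit sphere that has no linear extension, although
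$\tau(e^{it})=(e^{it},0)$ whenever $\dist(t,\pi\mathbb Z)\geq\e$.
\end{example}

\begin{proof}
We realize $\ell_2$ as the Sobolev space $\HH$ of real $\pi$-periodic functions
$\varphi(t)=\sum_{j\in\mathbb Z}c_je^{2ijt}$ with
$|\varphi|^2=\sum(1+j^2)^5|c_j|^2<\infty$. The function
$k(t)=\sum(1+j^2)^{-5}e^{2ijt}$ is even and of class $C^8$. Its translates
$k_t=k(\cdot-t)$ satisfy $\langle\varphi,k_t\rangle=\varphi(t)$, and $t\mapsto k_t$
is a Lipschitz map into $\HH$.

Take a smooth real function $\chi\not\equiv0$ such that $\chi(t+\pi)=-\chi(t)$, and
$\chi(t)=0$ when $\dist(t,\pi\mathbb Z)\geq\e$. Put $g(t)=\chi(t)k_t$. For each
$s$, define a function $\omega_s$ by
$$\omega_s(s+h)=\frac{\chi(s+h)k(0)-\chi(s-h)k(2h)}{2\sin h},\qquad h\in\R.$$
The numerator is $C^8$ in $(s,h)$ and vanishes for $h\in\pi\mathbb Z$, so the
quotient extends to a $C^7$ function. It has period $\pi$ in $h$ and period $2\pi$
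in $s$. Therefore $s\mapsto\omega_s$ is a periodic $C^2$ map into $\HH$.

By construction, $\omega_s(s\pm h)=\langle m(s,h),k_{s\pm h}\rangle$. Hence
$$\langle\omega_s,m(s,h)\rangle
=\frac{\chi(s+h)\omega_s(s+h)-\chi(s-h)\omega_s(s-h)}{2\sin h}=|m(s,h)|^2.$$
So Lemma~\ref{fit} applies with $\Psi(s,w)=|w|^2-\langle\omega_s,w\rangle$. A
linear extension of $\tau$ would have to be $x\mapsto(x,0)$, but $g\not\equiv0$.
\end{proof}

\subsection{The size of the holes}

\begin{remark}
The linear dependence on $s$ in Theorem~\ref{main} (ii) is optimal, since a cap of
radius $s$ centred in the range lies within $s$ of the range. The constant given by
our proof, on the other hand, is extremely small, and we have not determined the
best one. It cannot exceed $1/2$: every point of the unit sphere of
$X\oplus_\infty\R$ is at distance at most $1$ from $S_X\times\{0\}$.
\end{remark}

For linear isometries, Riesz's lemma gives a positive answer to our last question.

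\begin{question}
If an isometry $\tauSXY$ between the spheres of two Banach spaces is not onto, is
$\sup_{y\in S_Y}\dist(y,\tau(S_X))\geq1$?
\end{question}

\end{document}
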